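\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathfrak d}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Exponentially accurate expansion for KG]{Exponentially accurate expansion for the nonlinear Klein-Gordon equation in the non-relativistic limit regime}
\author{Claude}
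\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D and 3D defocusing cubic Klein-Gordon equation as the speed of light $1/\ve$ tends to infinity. The known error bounds for its approximation by Schr\"odinger profiles are fixed powers of $\ve$, and those of higher order grow in time.

We take the approximation beyond all orders. For analytic data of any size, the modulated Fourier expansion with relativistic dispersion, truncated at order $\lfloor 2\sigma/(\sqrt3\,\ve)\rfloor$, has error
\[
O\big(e^{-\sqrt3\,\sigma/\ve}\big)\quad\text{uniformly for } t\in\R .
\]
Here $\sigma$ is any number below the radius of analyticity of the limiting Schr\"odinger solution. For data prescribed at $t=-\infty$ we prove that the exponent is optimal, including the constant $\sqrt3$: it is generically the exact rate at which the scattering operator fails to commute with phase rotations. The obstruction is a resonance that turns four slow particles into two relativistic ones.
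\end{abstract}

\maketitle

\section{Introduction}

Let $d=2,3$. We consider real solutions of the cubic nonlinear Klein-Gordon (NLKG) equation
\begin{equation}\label{kg}
\ve^2\p_{tt}u^\ve-\Delta u^\ve+\ve^{-2}u^\ve+(u^\ve)^3=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $\ve$ is the reciprocal of the speed of light. The solution oscillates in time with frequency $\ve^{-2}$. As $\ve\to0$, its envelope converges to a solution of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
2i\p_tv-\Delta v+3|v|^2v=0 .
\end{equation}
Equation \eqref{nls} is invariant under phase rotations, and so conserves the number of particles. Equation \eqref{kg} has no such symmetry. High-order expansions are attempts to answer one question: how accurately, and for how long, can the relativistic dynamics be described by slowly varying envelopes? This paper treats that question for analytic data.

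\subsection{High-order modulated expansion}

Set
\[
J=\jb{\ve\nabla},\qquad \Lambda(r)=\frac{r^2}{1+\jb{\ve r}},\qquad \Lambda=\Lambda(|\nabla|)=\frac{J-1}{\ve^2},\qquad U(t)=e^{it\Lambda},\qquad L=\p_t-i\Lambda .
\]
At $\ve=0$ we have $J=1$ and $\Lambda=-\Delta/2$. The envelope $\zeta=\frac12e^{-it/\ve^2}(u^\ve-i\ve^2J^{-1}\p_tu^\ve)$ satisfies $u^\ve=e^{it/\ve^2}\zeta+c.c.$, and \eqref{kg} is equivalent to
\begin{equation}\label{zeta}
L\zeta=iJ^{-1}F(t/\ve^2,\zeta),\qquad F(\theta,\zeta)=\tfrac12e^{-i\theta}\big(e^{i\theta}\zeta+e^{-i\theta}\bar\zeta\big)^3 .
\end{equation}
We treat two problems at once. In both, the datum $v_0$ is independent of $\ve$.
\begin{itemize}
\item[(C)] \emph{The Cauchy problem}, $t_0=0$. Here $(u^\ve,\p_tu^\ve)(0)=(u_0,\ve^{-2}u_1)$ and $v(0)=v_0:=\frac12(u_0-iu_1)$. Thus $\zeta(0)=g:=\frac12(u_0-iJ^{-1}u_1)$.
\item[(S)] \emph{The scattering problem}, $t_0=-\infty$. Here $U(-t)\zeta(t)$ and $e^{it\Delta/2}v(t)$ tend to the same state $f$ as $t\to-\infty$. We put $g=v_0=f$.
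\end{itemize}

\begin{definition}[Asymptotic expansion]\label{def}
Let $\Pi$ denote the mean over $\theta\in\R/2\pi\Z$, and let $\p_\theta^{-1}$ denote the primitive with mean zero.
\begin{enumerate}
\item (Profiles) Write $Z_k(t,\theta,x)=m_k(t,x)+Y_k(t,\theta,x)$ with $\Pi Y_k=0$. Let $F_k$ be the coefficient of $\mu^k$ in the formal series $F(\theta,\sum_l\mu^lZ_l)$, with $\mu$ real. The profiles are defined by $Y_0=0$ and
\begin{equation}\label{rec}
Lm_k=iJ^{-1}\Pi F_k,\qquad Y_{k+1}=\p_\theta^{-1}\big(iJ^{-1}(1-\Pi)F_k-LY_k\big).
\end{equation}
\item (Data) In \textup{(C)}, $m_0(0)=g$ and $m_k(0)=-Y_k|_{t=\theta=0}$ for $k\ge1$. In \textup{(S)}, $U(-t)m_0\to f$ and $U(-t)m_k\to0$ for $k\geq1$, as $t\to-\infty$.
\item (Expansion of order $K$) We set
\[
W_K=\sum_{k=0}^K\ve^{2k}Z_k,\qquad u_K(t)=e^{it/\ve^2}W_K(t,t/\ve^2)+c.c.
\]
\end{enumerate}
\end{definition}

The leading profile $z:=m_0$ solves $Lz=\frac{3i}2J^{-1}|z|^2z$, which is \eqref{nls} with relativistic dispersion. The other $m_k$ solve linear equations, and the $Y_k$ are explicit. For instance,
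\[
e^{i\theta}Y_1+c.c.=J^{-1}\big(\tfrac18e^{3i\theta}z^3-\tfrac34e^{i\theta}|z|^2z\big)+c.c.,
\]
which corresponds to the second-order term in \cite{FS,SZ,SWZ}. Recursions of this type are standard in two-scale and modulated Fourier expansions \cite{CCLM,CHL}. Our concern is their behavior as $K\to\infty$.

We first recall the results on the leading term. Convergence on bounded time intervals was proved in \cite{MNO,MN}, and convergence of the scattering operators in \cite{Nak}. Bao, Lu and Zhang \cite{BLZ} obtained long-time rates. Lei and Wu \cite{LW} proved the sharp bound $\ve^2+(\ve^2t)^{\alpha/4}$ for $H^\alpha$ data, $2\le\alpha\le4$. For the Schr\"odinger-wave profile they obtained the time-uniform bound $\ve^2$ when $d=2$, and Li, Li and Yang \cite{LLY} recently did so when $d=3$.

Next we turn to higher orders. Faou and Schratz \cite{FS} and Pasquali \cite{Pas} constructed approximations of any fixed order on bounded time intervals. The work closest to ours is that of Shen, Wang and Zheng \cite{SWZ}. They proved that the two-term expansion has error $\ve^4+(\ve^2t)^{\alpha/4}$ for $H^\alpha$ data, $4\le\alpha\le8$, and gave examples showing that the growth in time is real. That growth comes from replacing $\Lambda$ by a Taylor polynomial, which is why we keep $\Lambda$.

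Exponentially small remainders in averaging go back to Neishtadt \cite{Nei}. See \cite{CHL} for modulated Fourier expansions, \cite{CCMM} for equations in Banach spaces, and \cite{BCP} for normal forms for NLKG. Matthies and Scheel \cite{MS} treated unbounded slow vector fields and analytic data, and obtained remainders that are exponentially small in a fractional power of the frequency. In our setting a cut-off at $|\xi|\le R$ would balance $e^{-c/(\ve R)^2}$ against $e^{-\sigma R}$. This suggests only $\exp(-c\ve^{-2/3})$, and only for bounded times.

\subsection{Main theorem}

We call $v_0$ \emph{analytic} if $e^{\sigma|\nabla|}v_0\in L^2$ for some $\sigma>0$. The radius of analyticity of the solution of \eqref{nls} is
\[
\sigma_*(v)=\sup\Big\{\sigma\ge0:\ \sup_{t\in\R}\norm{e^{\sigma|\nabla|}v(t)}_{L^2}<\infty\Big\}.
\]
It is positive, possibly infinite, for every analytic datum; see Lemma \ref{lem:an}.

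\begin{thm}[Convergence rate]\label{main}
Let $d=2,3$, let $v_0$ be analytic, and let $0<\sigma<\sigma_*(v)$ and $s\ge0$. There are $C,\ve_0>0$, depending on $v_0,\sigma,s$, such that the following holds in both \textup{(C)} and \textup{(S)} for $0<\ve\le\ve_0$.
\begin{enumerate}
\item All profiles exist globally and vary slowly:
\[
\sup_{t,\theta}\norm{\p_t^aZ_k(t,\theta)}_{H^s}\le C^{k+a+1}(2k+2a)!\qquad(k,a\ge0).
\]
\item With $K=\big\lfloor 2\sigma/(\sqrt3\,\ve)\big\rfloor$,
\[
\sup_{t\in\R}\norm{u^\ve(t)-u_K(t)}_{H^s}\le Ce^{-\sqrt3\,\sigma/\ve}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
There is no smallness, symmetry or weighted decay assumption. The theorem covers, for example, Gaussian data of any amplitude.
\end{remark}

The exponent reflects a property of \eqref{kg} itself. In (S), write $u^\ve[f]$, $u_K[f]$, $\zeta[f]$ and $v[f]$ to show the dependence on $f$. Define the scattering operator and its \emph{gauge defect} by
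\[
\cS_\ve f=\lim_{t\to+\infty}U(-t)\zeta[f](t),\qquad
\dd_\ve(f)=\sup_{\alpha\in\R}\norm{\cS_\ve(e^{i\alpha}f)-e^{i\alpha}\cS_\ve f}_{L^2}.
\]
The corresponding quantity vanishes for any model invariant under phase rotations. Let $\mathcal A_\sigma$ be the Hilbert space with norm $\norm{\jb\nabla^3e^{\sigma|\nabla|}f}_{L^2}$.

\begin{thm}[Optimal rate]\label{opt}
Let $d=2,3$, let $f_*$ be analytic, and let $0<\sigma<\sigma_*(v[f_*])$.
\begin{enumerate}
\item For small $\ve$ we have $\dd_\ve(f_*)\le Ce^{-\sqrt3\,\sigma/\ve}$.
\item There is an open ball of $\mathcal A_\sigma$ centered at $f_*$ such that every $f$ in a dense $G_\delta$ subset of it satisfies $\sigma_*(v[f])=\sigma$ and
\[
\limsup_{\ve\to0}\ \ve\log\dd_\ve(f)=-\sqrt3\,\sigma .
\]
\item For these $f$, no order of truncation gives a better exponent:
\[
\limsup_{\ve\to0}\ \ve\log\Big(\inf_{K\ge0}\ \sup_{\alpha,t\in\R}\norm{u^\ve[e^{i\alpha}f](t)-u_K[e^{i\alpha}f](t)}_{L^2}\Big)=-\sqrt3\,\sigma .
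\]
\end{enumerate}
\end{thm}

\begin{remark}
By (2), generically no approximation whose outgoing state commutes with phase rotations has a better exponent, however it is constructed. The lower bounds concern (S) and generic data. We do not claim them for (C), or for every datum.
\end{remark}

\begin{remark}
Four particles at rest have energy $4\ve^{-2}$. This is the energy of two particles with momenta $\pm\xi$ when $\jb{\ve\xi}=2$, that is, $|\xi|=\sqrt3/\ve$. This process is well known in physics \cite{BMZ}. There the particle number is found to be conserved at each order of the non-relativistic expansion, and it has been asked how to account for its violation \cite{NGK}. Theorem \ref{opt} gives the size of the violation of the underlying symmetry.
\end{remark}

The proof of Theorem \ref{main} must not lose a constant factor at each step of \eqref{rec}, since there are about $1/\ve$ steps. We therefore avoid repeated Cauchy estimates on shrinking strips. Instead we measure $\p_t^aZ_k$ with a frequency weight $w_{k+a}$ adapted to $\Lambda$. These weights absorb the binomial coefficients of the Leibniz rule. The operators $\p_t$ and $\Lambda$ each cost a factor at most $1$, and $\p_\theta^{-1}$ gains a factor $\frac12$ because only even harmonics occur. The whole recursion then closes by one bootstrap.

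For Theorem \ref{opt} we perturb the datum by a wave packet at frequency $\sqrt3/\ve$. Analytic continuation in the amplitude reduces the large data problem to a quintic term at the origin, which we compute.

\subsection{Organization}
Section \ref{s2} contains the function spaces and basic lemmas. Section \ref{s3} derives the remainder of the expansion and introduces the weights. Section \ref{s4} estimates the profiles. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminary}\label{s2}

\subsection{Notations}
We write $\jb\cdot=(1+|\cdot|^2)^{1/2}$, and $c.c.$ for the complex conjugate. Constants are independent of $\ve$. On $I\times\R^d$, with $I=\R$ unless indicated, we use
\[
S=L^4_{tx},\qquad X=S\cap C_b(I;L^2_x),\qquad N=L^{4/3}_{tx},\qquad M=N\cap C_b(I;L^2_x).
\]
Fix a real even $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\chi(\xi-j)=1$. Let $\Box_j$ be the Fourier multiplier in $x$ with symbol $\chi(\xi-j)$. A positive even function $w$ on $\Z^d$ is \emph{$\sigma$-moderate} if $w(j+l)\le w(j)e^{\sigma|l|}$. For $E\in\{L^2_x,S,X,N,M\}$, let $E_w$ be the space with norm
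\[
\norm h_{E,w}=\sum_{j\in\Z^d}w(j)\norm{\Box_jh}_E .
\]
When $w(j)=e^{\sigma|j|}$ we write $E_\sigma$ and $\norm h_{E,\sigma}$. Such modulation spaces were used for NLS in \cite{WZG}. The norm of a trigonometric polynomial in $\theta$ is the sum of the norms of its coefficients. Finally,
\[
\D G(t)=i\int_{t_0}^tU(t-s)J^{-1}G(s)\,ds .
\]
Solutions are understood through Duhamel's formula. Thus \eqref{zeta} reads $\zeta=U(t)g+\D F(t/\ve^2,\zeta)$.

\subsection{Basic lemmas}

\begin{lem}[Products and multipliers]\label{lem:prod}
Let $w$ be $\sigma$-moderate and $0\le\ve\le1$.
\begin{enumerate}
\item If $w(j_1+j_2+j_3)\le c\prod_i w^{(i)}(j_i)$ for positive even $w^{(i)}$, then
\[
\norm{h_1h_2h_3}_{N,w}\le Cc\prod_i\norm{h_i}_{S,w^{(i)}},\qquad
\norm{h_1h_2h_3}_{M,w}\le Cc\prod_i\norm{h_i}_{X,w^{(i)}} .
\]
Any factor may be conjugated, and $C$ depends only on an upper bound for $\sigma$.
\item We have $\norm h_{X,w}\les\norm h_{M,w}$ and $\norm{J^{-1}h}_{E,w}\le\norm h_{E,w}$. For an absolute constant $C_0$,
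\begin{equation}\label{mult}
\norm{\Box_j\Lambda h}_E\le\big(\Lambda(|j|)+C_0\jb j\big)\norm{\Box_jh}_E .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Bernstein's inequality gives $\norm{\Box_jh}_{L^\infty_x}\les\norm{\Box_jh}_{L^2_x}$ uniformly in $j$. Also $\Box_j\prod_i\Box_{j_i}h_i=0$ unless $|j-j_1-j_2-j_3|\le4\sqrt d$. H\"older's inequality now gives (1) and the first bound in (2). The operator $J^{-1}$ is convolution with a probability measure. On a cube of fixed size centered at $j$, the symbol $\Lambda(|\xi|)-\Lambda(|j|)$ and all its derivatives are $O(\jb j)$, uniformly in $\ve$. After a smooth cut-off its kernel has $L^1$ norm $O(\jb j)$, which is \eqref{mult}.
\end{proof}

Let $r_d=2d/(d-1)$. We use the Klein-Gordon Strichartz estimates (see \cite{MNO} and \cite[Lemma 2.4]{SWZ}) in the form
\begin{align*}
\norm{e^{it\jb\nabla}h}_{L^4_tL^{r_d}_x}&\les\norm{\jb\nabla^{1/2}h}_{L^2},\\
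\Big\|\int_{t_0}^te^{i(t-s)\jb\nabla}\jb\nabla^{-1}G\,ds\Big\|_{L^4_tL^{r_d}_x\cap L^\infty_tL^2_x}&\les\norm G_{L^{4/3}_tL^{r_d'}_x}.
\end{align*}

\begin{lem}[Strichartz estimates]\label{lem:str}
For $0\le\ve\le1$ and any moderate $w$, with absolute constants,
\[
\norm{U(t)h}_{X,w}\les\norm{Jh}_{L^2,w},\qquad\norm{\D G}_{X,w}\les\norm G_{N,w}.
\]
Moreover, $U(-t)\D G(t)$ converges in $L^2_w$ as $t\to\pm\infty$. If $\jb\nabla h\in L^2_w$ and $G\in N_w$ are fixed, then $U(t)h$ and $\D G$ converge in $S_w$, as $\ve\to0$, to their values at $\ve=0$.
\end{lem}

\begin{proof}
The pair $(4,r_d)$ is Schr\"odinger admissible. Rescaling therefore gives the two estimates above for $U(t)$, with $J$ in place of $\jb\nabla$ and constants independent of $\ve$. For $\ve=0$ they are the usual Strichartz estimates. Apply them to each block, and use Bernstein's inequality with $r_d\le4$ and $r_d'\ge4/3$. This gives the bounds. Applying the second bound to tails in time gives the limits as $t\to\pm\infty$.

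For the last claim, density reduces us to $\hat h\in C_c^\infty$ and $G=\phi(t)h(x)$ with $\phi\in C_c^\infty$. Convergence on bounded time intervals is then clear. Stationary phase gives $\norm{U(t)h}_{L^4_x}\les\jb t^{-d/4}$ uniformly in $\ve$, which controls large times.
\end{proof}

\begin{lem}[Stability]\label{lem:stab}
Let $\cN(\zeta)=\sum_{a=0}^3c_a(t)\zeta^a\bar\zeta^{3-a}$ with $|c_a|\le2$. Let $0\le\ve\le1$, let $I$ contain $t_0$ or have it as an endpoint, and let $\norm{\tilde\zeta}_{S(I),\sigma}\le A$. There are $C,\eta_0>0$, depending only on $A$ and an upper bound for $\sigma$, with the following properties for $E=S$ and $E=X$.
\begin{enumerate}
\item If $w$ is $\sigma$-moderate, the equation $\phi=b+\D(\cN'(\tilde\zeta)\phi)$ has a unique solution in $S_w$ for each $b\in S_w$, and $\norm\phi_{E,w}\le C\norm b_{E,w}$.
\item Suppose that $e:=b+\D\cN(\tilde\zeta)-\tilde\zeta$ satisfies $\norm e_{S,\sigma}\le\eta_0$. Then $\zeta=b+\D\cN(\zeta)$ has a solution, unique in $S_0$, with $\norm{\zeta-\tilde\zeta}_{E,\sigma}\le C\norm e_{E,\sigma}$. Moreover, $\zeta-\tilde\zeta=\sum_{n\ge1}P_n(e,\dots,e)$, where $P_n$ is real $n$-linear on $S_\sigma$ with norm at most $C^n$.
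\end{enumerate}
\end{lem}

\begin{proof}
We treat each side of $t_0$ separately. Put $\alpha_j=\norm{\Box_j\tilde\zeta}_{S(I)}$ and
\[
\mathfrak m(I')=A^{-1}\sum_{\alpha_j\ne0}e^{\sigma|j|}\alpha_j^{-3}\norm{\Box_j\tilde\zeta}_{S(I')}^4 .
\]
This is a non-atomic measure of mass at most $1$. H\"older's inequality gives $\norm{\tilde\zeta}_{S(I'),\sigma}\le A\,\mathfrak m(I')^{1/4}$. By Lemmas \ref{lem:prod} and \ref{lem:str}, we can therefore cut $I$ into a controlled number of intervals $I_1,I_2,\dots$, ordered away from $t_0$, such that $\phi\mapsto\D(1_{I_l}\cN'(\tilde\zeta)\phi)$ has norm at most $\frac12$ from $S_w(I_l)$ to $X_w(I)$. Solve on these intervals in turn by Neumann series. The norms $x_l=\norm\phi_{S(I_l),w}$ satisfy $x_l\le2\norm b_{S,w}+\sum_{i<l}x_i$. This proves (1) for $E=S$, and the equation then gives the bound in $X_w$.

In (2), $\phi=\zeta-\tilde\zeta$ must solve the equation in (1) with $b$ replaced by $e$ plus terms quadratic and cubic in $\phi$. Invert the linear part and solve in powers of $e$. The resulting series is majorized by the analytic solution of $x=C(y+x^2+x^3)$ near $x=y=0$. This gives existence, the expansion and the $S_\sigma$ bound. The $X_\sigma$ bound follows from the equation. The difference of two solutions in $S_0$ solves a homogeneous linear equation to which the proof of (1) applies, so it vanishes.
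\end{proof}

The following is the only place where the defocusing sign enters. It is due to Dodson \cite{Dod} for $d=2$ and to Ginibre and Velo \cite{GV} for $d=3$, together with persistence of regularity; see \cite[Lemma 2.6]{SWZ}.

\begin{lem}[Scattering for NLS]\label{lem:scat}
If $v(t_1)\in\bigcap_sH^s$ for some $t_1\in\R$, then the solution of \eqref{nls} is global, and $\jb\nabla^sv\in L^\infty_tL^2_x\cap L^4_tL^{r_d}_x$ for every $s\ge0$.
\end{lem}

\begin{lem}[Analyticity]\label{lem:an}
Let $v_0$ be analytic. In \textup{(C)} and \textup{(S)}, the solution $v$ is global and $\sigma_*(v)>0$. For $0\le\sigma<\sigma_*(v)$ we have $v\in X_\sigma$ and $v_0\in\mathcal A_\sigma$.
\end{lem}

\begin{proof}
Lemma \ref{lem:stab}, with $\tilde\zeta=0$ and $\ve=0$, gives the following statement.
\begin{itemize}
\item[$(*)$] If the datum at an endpoint of $I$ lies in $L^2_\sigma$, and its free evolution has $S_\sigma(I)$ norm at most $\eta_0$, then $v\in X_\sigma(I)$.
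\end{itemize}
In (S) this constructs $v$ near $-\infty$. In both problems, Lemma \ref{lem:scat} and Bernstein's inequality then give $v\in X_0(\R)$.

Cut $\R$ into finitely many intervals on which the $S_0$ norm of $v$ is small, with $t_0$ among the endpoints. By Duhamel's formula, the free evolution from the endpoint nearer to $t_0$ has $S_0$ norm at most $\eta_0/2$ on each of them. If the datum at that endpoint is analytic, dominated convergence gives some $\sigma\in(0,1]$ for which $(*)$ applies. Passing from each interval to the next, we obtain $\sigma_*(v)>0$.

Now let $\sigma<\sigma'<\sigma_*(v)$. The free evolution of $v(T)$ is bounded in $S_{\sigma'}([T,\infty))$, and its $S_0([T,\infty))$ norm tends to zero as $T\to\infty$. By H\"older's inequality in $j$, so does its $S_\sigma([T,\infty))$ norm. Thus $(*)$ applies on $[T,\infty)$ for large $T$, and likewise on $(-\infty,-T]$. On $[-T,T]$ we use Bernstein's inequality. The claim about $v_0$ follows from the definition of $\sigma_*(v)$, with Fatou's lemma in (S).
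\end{proof}

\section{The high-order asymptotic expansion}\label{s3}

\subsection{The equation for the remainder}
Put $\mu=\ve^2$. The relations \eqref{rec} say that
\[
\p_\theta Z_{k+1}+LZ_k=iJ^{-1}F_k,\qquad\p_\theta Z_0=0 .
\]
Let $F(\theta;\cdot,\cdot,\cdot)$ be the symmetric real trilinear form associated with $F$. Multiplying by $\mu^k$ and summing over $k\le K$, we get
\begin{equation}\label{res}
(\mu^{-1}\p_\theta+L)W_K=iJ^{-1}\big(F(\theta,W_K)+R_K\big),
\end{equation}
where
\begin{equation}\label{RK}
R_K=i\mu^K\p_\theta JY_{K+1}-\sum_{\substack{0\le k_1,k_2,k_3\le K\\k_1+k_2+k_3>K}}\mu^{k_1+k_2+k_3}F(\theta;Z_{k_1},Z_{k_2},Z_{k_3}).
\end{equation}
We record two algebraic facts. First, $F$ contains only the harmonics $e^{iq\theta}$ with $q=2,0,-2,-4$. Hence every $Z_k$ and $F_k$ is a trigonometric polynomial with even harmonics, and in \eqref{rec}
\begin{equation}\label{half}
\norm{\p_\theta^{-1}}\le\tfrac12 .
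\end{equation}
Second, $F(\theta,e^{i\alpha}\zeta)=e^{i\alpha}F(\theta+\alpha,\zeta)$. Therefore
\begin{equation}\label{zK}
\zeta_{K,\alpha}(t):=e^{i\alpha}W_K(t,\alpha+t/\ve^2)
\end{equation}
solves \eqref{zeta} with the extra source $iJ^{-1}e^{i\alpha}R_K(t,\alpha+t/\ve^2)$. In (S), the profiles for the datum $e^{i\alpha}f$ are $e^{i\alpha}Z_k(t,\theta+\alpha)$. Thus $u_K[e^{i\alpha}f]=e^{it/\ve^2}\zeta_{K,\alpha}+c.c.$

\subsection{The weights}
Let $\sigma'>0$, $\lambda>1$ and $B\ge1$. Define
\[
\Gamma(r)=\lambda\Lambda(r)+Br,\qquad w_k(j)=\inf_{r>|j|}\frac{e^{\sigma'r}}{\Gamma(r)^k},\qquad
\beta=\frac{1+\lambda^{-1}}2<1,\qquad\delta=\frac{e^{\sigma'}}B .
\]
In particular $w_0(j)=e^{\sigma'|j|}$.

\begin{lem}\label{lem:w}
For all $k,l\ge0$,
\begin{equation}\label{w1}
\binom{k+l}kw_{k+l}(j+j')\le w_k(j)w_l(j').
\end{equation}
In particular each $w_k$ is $\sigma'$-moderate. If $B$ is large in terms of $\lambda$ and $\sigma'$, then for $0\le\ve\le1$
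\begin{equation}\label{w2}
\norm h_{E,w_{k+1}}\le\delta\norm h_{E,w_k},\qquad\norm{\Lambda h}_{E,w_{k+1}}\le\beta\norm h_{E,w_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $r>|j|$, $r'>|j'|$ and $p=r/(r+r')$. Since $\Gamma(r)/r$ is nondecreasing,
\[
\Gamma(r)^k\Gamma(r')^l\le p^k(1-p)^l\,\Gamma(r+r')^{k+l}\le\binom{k+l}k^{-1}\Gamma(r+r')^{k+l}.
\]
As $r+r'>|j+j'|$, this proves \eqref{w1}. Taking $l=1$ and $j'=0$ gives $w_{k+1}\le w_1(0)w_k\le\delta w_k$.

Since $\Gamma$ is increasing, we also have $\Gamma(|j|)w_{k+1}(j)\le w_k(j)$. For $B\ge\lambda C_0$ it follows that
\[
\big(\Lambda(|j|)+C_0\jb j\big)w_{k+1}(j)\le\big(\lambda^{-1}\Gamma(|j|)+C_0\big)w_{k+1}(j)\le(\lambda^{-1}+C_0\delta)w_k(j).
\]
The last factor is at most $\beta$ for large $B$, and \eqref{mult} completes the proof.
\end{proof}

\section{The key estimates}\label{s4}

In this section $v_0$ is analytic, $0<\sigma'<\sigma_*(v)$, and $\lambda>1$ is arbitrary.

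\subsection{Estimate of the leading profile}

\begin{lem}\label{lem:z}
There is $A$ such that, for small $\ve$, the profile $z$ exists globally and $\norm z_{X,\sigma'}\le A$. Moreover $z\to v$ in $S_{\sigma'}$ as $\ve\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:an}, $v\in X_{\sigma'}$ and $\jb\nabla v_0\in L^2_{\sigma'}$. In (C) we have $J(g-v_0)=\frac i2(J-1)u_1\to0$ in $L^2_{\sigma'}$, by dominated convergence. In (S), $g=v_0$. Lemma \ref{lem:str} and the equation for $v$ now show that
\[
U(t)g+\D\big(\tfrac32|v|^2v\big)-v\longrightarrow0\quad\text{in }S_{\sigma'} .
\]
Lemma \ref{lem:stab}(2) gives $z$ and its convergence. The bound in $X_{\sigma'}$ follows from Duhamel's formula.
\end{proof}

\subsection{Estimate of all profiles}

\begin{prop}\label{prop:key}
There are $B$ and $C$ such that, for small $\ve$, all profiles exist globally and
\begin{equation}\label{key}
\sum_{k,a\ge0}\Big(\norm{\p_t^am_k}_{X,w_{k+a}}+\norm{\p_t^aJY_k}_{M,w_{k+a}}\Big)+\sup_k\norm{\p_\theta JY_k}_{M,w_k}\le C .
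\end{equation}
As $t\to\pm\infty$, $U(-t)m_k(t)$ converges in $L^2$, and $Y_k(t)\to0$ in $L^2$ uniformly in $\theta$.
\end{prop}

\begin{proof}
For $n\ge0$ define
\begin{align*}
\mathbf m_n&=\sum_{k+a\le n}\norm{\p_t^am_k}_{X,w_{k+a}},&
\mathbf y_n&=\sum_{k+a\le n}\norm{\p_t^aJY_k}_{M,w_{k+a}},\\
\mathbf f_n&=\sum_{k+a\le n}\norm{\p_t^aF_k}_{M,w_{k+a}},&
\mathbf b_n&=\sum_{1\le k\le n}\norm{m_k}_{X,w_k}.
\end{align*}
Then $\mathbf m_0\le A$ and $\mathbf y_0=\mathbf b_0=0$. Suppose that the profiles of index at most $n$ exist, and that $\mathbf m_n$ and $\mathbf y_n$ are finite. In the four estimates below, $C_1\geq1$ depends on $A$ and $\sigma'$ but not on $n$, $B$ or $\ve$.

$\bullet$ \emph{The nonlinearity.} By the Leibniz rule,
\[
\p_t^aF_k=\sum_{\substack{k_1+k_2+k_3=k\\a_1+a_2+a_3=a}}\frac{a!}{a_1!a_2!a_3!}\,F(\theta;\p_t^{a_1}Z_{k_1},\p_t^{a_2}Z_{k_2},\p_t^{a_3}Z_{k_3}).
\]
The coefficient is at most $(k+a)!/\prod_i(k_i+a_i)!$, so it is absorbed by two applications of \eqref{w1}. Lemma \ref{lem:prod} gives
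\begin{equation}\label{e1}
\mathbf f_n\le C_1(\mathbf m_n+\mathbf y_n)^3 .
\end{equation}

$\bullet$ \emph{The oscillating part.} For $k+a\le n$, \eqref{rec} gives
\begin{equation}\label{Yeq}
\p_\theta\p_t^aJY_{k+1}=i(1-\Pi)\p_t^aF_k-\p_t^{a+1}JY_k+i\Lambda\p_t^aJY_k .
\end{equation}
We measure this in $M_{w_{k+a+1}}$. The middle term has the same total index as the left side, but a smaller profile index. Since $Y_0=0$, induction on $k$ shows that $\mathbf y_{n+1}$ is finite. Summing, and using \eqref{half} and \eqref{w2}, we find $2\mathbf y_{n+1}\le\delta\mathbf f_n+\mathbf y_{n+1}+\beta\mathbf y_n$. That is,
\begin{equation}\label{e2}
\mathbf y_{n+1}\le\beta\mathbf y_n+\delta\mathbf f_n .
\end{equation}

$\bullet$ \emph{The mean part.} Let $1\le k\le n+1$ and $\cN(z)=\frac32|z|^2z$. Write $\Pi F_k=\cN'(z)m_k+G_k$. Each term of $G_k$ either contains $Y_k$ and two factors $z$, or contains at least two factors $Z_l$ with $1\le l<k$. The equation for $m_k$ is
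\[
m_k=U(t)m_k(0)+\D G_k+\D(\cN'(z)m_k),
\]
where the first term is absent in (S). In (C) we have $\norm{Jm_k(0)}_{L^2,w_k}\le\norm{JY_k}_{M,w_k}$. Lemma \ref{lem:stab}(1), with the weight $w_k$, constructs $m_k$ and bounds it by $\norm{JY_k}_{M,w_k}+\norm{G_k}_{N,w_k}$. Summing over $k$ with the help of \eqref{w1} gives
\begin{equation}\label{e3}
\mathbf b_{n+1}\le C_1\big(\mathbf y_{n+1}+(\mathbf b_n+\mathbf y_n)^2+(\mathbf b_n+\mathbf y_n)^3\big).
\end{equation}

$\bullet$ \emph{Time derivatives of the mean part.} We have $\p_t^{a+1}m_k=i\Lambda\p_t^am_k+iJ^{-1}\Pi\p_t^aF_k$. Apply \eqref{w2}, sum over $k+a\le n$, and add the terms without time derivatives. This yields
\begin{equation}\label{e4}
\mathbf m_{n+1}\le A+\mathbf b_{n+1}+\beta\mathbf m_n+C_1\delta\mathbf f_n .
\end{equation}

$\bullet$ \emph{Bootstrap.} Let $A_1=(A+2)/(1-\beta)$ and $A_2=C_1(A_1+1)^3/(1-\beta)$. These do not depend on $B$. We claim that if $B$ is large, so that $\delta$ is small, then for all $n$
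\[
\mathbf m_n\le A_1,\qquad\mathbf y_n\le A_2\delta,\qquad\mathbf b_n\le2C_1A_2\delta\le1 .
\]
Assume this for $n$. Then \eqref{e1} gives $\mathbf f_n\le(1-\beta)A_2$, and \eqref{e2} gives $\mathbf y_{n+1}\le A_2\delta$. By \eqref{e3}, $\mathbf b_{n+1}\le C_1A_2\delta+O(\delta^2)\le2C_1A_2\delta$. By \eqref{e4}, $\mathbf m_{n+1}\le A+2+\beta A_1=A_1$. This proves the claim. Together with \eqref{Yeq} for $a=0$, it gives \eqref{key}.

The limits of $U(-t)m_k$ exist by Lemma \ref{lem:str}. Each harmonic of $\Box_jY_k$ belongs to $L^{4/3}_tL^2_x$ by Bernstein's inequality, and is Lipschitz in $t$ with values in $L^2$ by \eqref{key}. It therefore tends to zero as $t\to\pm\infty$. The sum over $j$ converges uniformly in $t$, so $Y_k(t)\to0$.
\end{proof}

\section{Non-relativistic limit}\label{s5}

Fix $0<\sigma<\sigma''<\sigma'<\sigma_*(v)$. Put $\sigma_1=\sigma'-\sigma''$ and $K=\lfloor2\sigma/(\sqrt3\,\ve)\rfloor$.

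\subsection{Optimal truncation}

\begin{lem}\label{lem:trunc}
There are $\lambda>1$ and $0<\rho<e^{-3/2}$ such that, for each $B$ and all sufficiently small $\ve$,
\[
\ve^{2k}e^{\sigma_1|j|}\le\rho^kw_k(j)\qquad(0\le k\le K+1,\ j\in\Z^d).
\]
\end{lem}

\begin{proof}
Let $\gamma(s)=\jb s-1$. The derivative $(\log\gamma)'(s)=s^{-1}+s^{-1}\jb s^{-1}$ is decreasing. At $s=\sqrt3$ it equals $\sqrt3/2$, and $\gamma(\sqrt3)=1$. The tangent line of $\log\gamma$ at this point gives
\[
\gamma(s)\le e^{-3/2}e^{\sqrt3s/2}\qquad(s\ge0).
\]
Choose $p$ with $\sqrt3/2<p<\sqrt3\sigma''/(2\sigma)$. The maximum of $\gamma(s)e^{-ps}$ is attained at some $s>0$, so it is strictly less than $e^{-3/2}$. Choose $\lambda>1$ and $\rho$ with $\lambda\max_s\gamma(s)e^{-ps}<\rho<e^{-3/2}$. For small $\ve$ and all $r\ge0$,
\[
\ve^2\Gamma(r)=\lambda\gamma(\ve r)+\ve B\cdot\ve r\le\rho e^{p\ve r},\qquad\text{and}\qquad (K+1)p\ve\le\sigma'' .
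\]
Hence $\ve^{2k}\Gamma(r)^k\le\rho^ke^{\sigma''r}$ for $k\le K+1$. The lemma follows from the definition of $w_k$.
\end{proof}

We fix this $\lambda$, then take $B$ from Proposition \ref{prop:key}, and then take $\ve$ small.

\begin{prop}\label{prop:err}
Let $\alpha=0$ in \textup{(C)}, and let $\alpha\in\R$ in \textup{(S)}. For small $\ve$, equation \eqref{zeta} with datum $e^{i\alpha}g$ has a global solution $\zeta$, and uniformly in $\alpha$
\[
\norm\zeta_{X,\sigma_1}\le C,\qquad\norm{\zeta-\zeta_{K,\alpha}}_{X,\sigma_1}\le Ce^{-\sqrt3\,\sigma/\ve}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:trunc} and \eqref{key},
\[
\sum_{k\le K}\rho^{-k}\norm{\ve^{2k}Z_k}_{X,\sigma_1}\le C,\qquad
\norm{\ve^{2K}\p_\theta JY_{K+1}}_{N,\sigma_1}\le C\ve^{-2}\rho^{K+1}.
\]
In particular $\norm{\zeta_{K,\alpha}}_{X,\sigma_1}\le C$. Each product in \eqref{RK} has $k_1+k_2+k_3\ge K+1$, so Lemma \ref{lem:prod} gives
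\[
\norm{R_K}_{N,\sigma_1}\le C\ve^{-2}\rho^{K+1}\le Ce^{-\sqrt3\,\sigma/\ve}.
\]
The last step uses $K+1\ge2\sigma/(\sqrt3\,\ve)$ and the strict inequality $\rho<e^{-3/2}$.

The function $\zeta_{K,\alpha}$ has datum exactly $e^{i\alpha}g$. In (C) this is the choice of $m_k(0)$. In (S) it follows from $Y_k(t)\to0$. By \eqref{res} and Lemma \ref{lem:str},
\[
\big\|U(t)e^{i\alpha}g+\D F(t/\ve^2,\zeta_{K,\alpha})-\zeta_{K,\alpha}\big\|_{X,\sigma_1}\les\norm{R_K}_{N,\sigma_1}.
\]
Lemma \ref{lem:stab}(2) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\sigma_1>0$, the space $X_{\sigma_1}$ embeds in $C_b(\R;H^s)$ for every $s$. So $e^{it/\ve^2}\zeta+c.c.$ is a smooth finite energy solution of \eqref{kg} with the prescribed data, and it is $u^\ve$. Part (2) is Proposition \ref{prop:err} with $\alpha=0$.

For part (1), note that $\Gamma(r)\le C(1+r)^2$. Hence $\sup_re^{-\sigma''r}\Gamma(r)^n\le C^{n+1}(2n)!$, which gives $e^{\sigma_1|j|}\le C^{n+1}(2n)!\,w_n(j)$. Insert this in \eqref{key} with $n=k+a$. \qed

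\section{Optimal convergence rate}\label{s6}

From now on we work in (S). Proposition \ref{prop:err} and Lemma \ref{lem:str} show that, for analytic $f$ and small $\ve$, the state $\cS_\ve(e^{i\alpha}f)$ is defined for all $\alpha$.

\subsection{The gauge defect and the error}
For any $K\ge0$ put
\[
\mathcal E_K(f)=\sup_{\alpha,t}\norm{u^\ve[e^{i\alpha}f](t)-u_K[e^{i\alpha}f](t)}_{L^2},\qquad
f_+^K=\sum_{k\le K}\ve^{2k}\lim_{t\to+\infty}U(-t)m_k(t).
\]
By \eqref{zK} and Proposition \ref{prop:key}, $U(-t)\zeta_{K,\alpha}(t)\to e^{i\alpha}f_+^K$ as $t\to+\infty$. For $\phi\in L^2$, the Riemann--Lebesgue lemma gives $\norm{e^{itJ/\ve^2}\phi+c.c.}_{L^2}\to\sqrt2\norm\phi_{L^2}$. Therefore $\sqrt2\norm{\cS_\ve(e^{i\alpha}f)-e^{i\alpha}f_+^K}_{L^2}\le\mathcal E_K(f)$ for every $\alpha$. Comparing with $\alpha=0$, we obtain
\begin{equation}\label{dE}
\dd_\ve(f)\le\sqrt2\,\inf_{K\ge0}\mathcal E_K(f).
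\end{equation}
Together with Proposition \ref{prop:err}, this gives
\begin{equation}\label{upper}
\dd_\ve(f)\le\sqrt2\,\inf_K\mathcal E_K(f)\le C_{f,\sigma}\,e^{-\sqrt3\,\sigma/\ve}\qquad\text{for every }0<\sigma<\sigma_*(v[f]).
\end{equation}
In particular, Theorem \ref{opt}(1) holds.

\subsection{The resonant term}
Let $\hat f,\hat\varphi,\hat\psi\in C_c^\infty(\R^d)$. Set
\[
\xi_*=\frac{\sqrt3}\ve e_1,\qquad\nu=\frac{\sqrt3}2e_1,\qquad h=e^{i\xi_*\cdot x}\varphi,\qquad h'=e^{-i\xi_*\cdot x}\psi .
\]
For real $\tau$ and $\kappa$, define
\[
\mathcal G_\ve(\tau,\kappa)=\frac1{2\pi}\int_0^{2\pi}e^{-3i\alpha}\int_{\R^d}\cS_\ve\big(e^{i\alpha}(\tau f+\kappa h)\big)\,\overline{Jh'}\,dx\,d\alpha .
\]
Since $\int_0^{2\pi}e^{-2i\alpha}d\alpha=0$ and $\norm{Jh'}_{L^2}\les1$,
\begin{equation}\label{Gd}
|\mathcal G_\ve(\tau,\kappa)|\les\dd_\ve(\tau f+\kappa h).
\end{equation}

\begin{lem}\label{lem:hol}
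There is $r_0>0$ such that, for small $\ve$, $\mathcal G_\ve$ extends holomorphically to the set where $\operatorname{dist}(\tau,[0,1])<r_0$ and $|\kappa|<r_0$. It is bounded there uniformly in $\ve$.
\end{lem}

\begin{proof}
Fix $\tau_0\in[0,1]$. By Proposition \ref{prop:err}, $\tilde\zeta=\zeta[e^{i\alpha}\tau_0f]$ is bounded in $S_0$, uniformly in $\alpha$ and small $\ve$. Apply Lemma \ref{lem:stab}(2) with $\sigma=0$ and $e=e^{i\alpha}U(t)((\tau-\tau_0)f+\kappa h)$. Since $\norm{Jh}_{L^2,0}\les1$, the solution is a power series in $(\tau-\tau_0,\kappa)$, with coefficients bounded geometrically and uniformly in $\ve$ and $\alpha$. The outgoing state is the datum plus a bounded cubic map from $S_0$ to $L^2$ applied to the solution. Thus $\mathcal G_\ve$ has a uniformly bounded holomorphic extension to a fixed polydisc about $(\tau_0,0)$. Finitely many of these cover $[0,1]\times\{0\}$. The extensions agree on overlaps, because they agree at real points.
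\end{proof}

\begin{lem}\label{lem:born}
The coefficient of $\tau^4\kappa$ in the Taylor series of $\mathcal G_\ve$ at the origin is
\[
-\frac{3i}4\ve^3\big(\mathcal I+o(1)\big),\qquad
\mathcal I=\int_\R\int_{\R^d}f(x)^4\,\overline{\varphi(x+s\nu)}\ \overline{\psi(x-s\nu)}\,dx\,ds .
\]
If $f\ne0$, then $\varphi$ and $\psi$ can be chosen so that $\mathcal I\ne0$.
\end{lem}

\begin{proof}
Let $\omega(\xi)=\ve^{-2}\jb{\ve\xi}$. Let $\Phi$, $H$ and $H'$ be the images of $f$, $h$ and $h'$ under $e^{itJ/\ve^2}$. Let $P^{-1}$ be the retarded inverse of $P=\ve^2\p_{tt}-\Delta+\ve^{-2}$. For the datum $\phi=e^{i\alpha}(\tau f+\kappa h)$, Duhamel's formula gives
\begin{gather*}
u^\ve=u_{(1)}-P^{-1}(u^\ve)^3,\qquad u_{(1)}=e^{i\alpha}(\tau\Phi+\kappa H)+c.c.,\\
\int(\cS_\ve\phi-\phi)\overline{Jh'}\,dx=\frac i2\iint(u^\ve)^3\,\overline{H'}\,dx\,dt .
\end{gather*}
The quintic part of $(u^\ve)^3$ is $-3u_{(1)}^2P^{-1}(u_{(1)}^3)$. Its terms proportional to $\tau^4\kappa e^{3i\alpha}$ are built either from $\Phi,\Phi,\Phi,\bar\Phi,H$ or from $\Phi,\Phi,\Phi,\Phi,\bar H$. Terms of the first kind have spatial frequency $\xi_*+O(1)$. They are orthogonal to $H'$ for small $\ve$. The required coefficient is therefore
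\begin{equation}\label{quintic}
-\frac i2\iint\Big(6\,\Phi\bar H\,P^{-1}(\Phi^3)+9\,\Phi^2P^{-1}(\Phi^2\bar H)\Big)\overline{H'}\,dx\,dt .
\end{equation}

Write these products as superpositions of plane waves. For bounded $\xi$ and $\eta$,
\[
\omega(\xi)=\ve^{-2}+O(1),\qquad\omega(\pm\xi_*+\eta)=2\ve^{-2}\pm\ve^{-1}\nu\cdot\eta+O(1).
\]
The symbol of $P$ is thus $\ve^{-2}(-8+O(\ve))$ on the waves in $\Phi^3$, and $\ve^{-2}(4+O(\ve))$ on those in $\Phi^2\bar H$. In both cases an integration by parts in time shows that $P^{-1}$ acts by division by the symbol. The boundary term at $-\infty$ vanishes by the Riemann--Lebesgue lemma, since its phase is a nonconstant analytic function of the internal frequencies. So the bracket in \eqref{quintic} is $\Phi^4\bar H$ with a multilinear symbol $\ve^2q_\ve$, where
\[
q_\ve\longrightarrow-\frac68+\frac94=\frac32 .
\]

Let $\xi_1,\dots,\xi_4$ be the frequencies of the factors $\Phi$. Let $\xi_*+\eta$ and $-\xi_*+\eta'$ be those of $H$ and $H'$. Integration in $x$ imposes $\sum_i\xi_i=\eta+\eta'$. After the substitution $t=\ve s$, there remains an integral in $(\xi_1,\xi_2,\xi_3,\eta,\eta')$ over a fixed compact set, with phase $s\Theta_\ve$, where
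\[
\Theta_\ve=\ve\Big(\sum_{i=1}^4\omega(\xi_i)-\omega(\xi_*+\eta)-\omega(-\xi_*+\eta')\Big)\longrightarrow-\nu\cdot(\eta-\eta').
\]
Both $q_\ve$ and $\Theta_\ve$ converge with all derivatives, and the limiting phase has nonzero gradient. By non-stationary phase, the integral is $O(\jb s^{-2})$ uniformly in small $\ve$. Dominated convergence in $s$ shows that \eqref{quintic} equals $-\frac i2\cdot\frac32\ve^3(\mathcal I+o(1))$.

Finally, let $f(x_0)\ne0$. Take $\varphi=\psi$ to be a nonnegative bump function supported very near $x_0$. The integrand of $\mathcal I$ is then supported where $x$ is near $x_0$, so $\mathcal I\ne0$. As $\mathcal I$ is continuous in $\varphi,\psi\in\mathscr S$, we may replace them by functions whose Fourier transforms lie in $C_c^\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{opt}}
It remains to prove (2) and (3). By Lemma \ref{lem:an}, $f_*\in\mathcal A_\sigma$ and $v[f_*]\in X_\sigma$. The Cauchy--Schwarz inequality in $j$ gives $\norm{Jf}_{L^2,\sigma}\les\norm f_{\mathcal A_\sigma}$. By Lemma \ref{lem:stab} with $\ve=0$, there is an open ball $\mathcal B\subset\mathcal A_\sigma$ about $f_*$ on which $v[f]\in X_\sigma$. Hence
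\begin{equation}\label{radius}
\sigma_*(v[f])\ge\sigma\qquad(f\in\mathcal B).
\end{equation}
Apply Lemma \ref{lem:stab} also around $\zeta[e^{i\alpha}f_*]$, using Proposition \ref{prop:err}. After shrinking $\mathcal B$, we find $n_0$ such that $\dd_\ve$ is defined and continuous on $\mathcal B$ for all $\ve\le1/n_0$. For $m\ge1$ and $n\ge n_0$, the set
\[
\mathcal C_{m,n}=\Big\{f\in\mathcal B:\ \dd_\ve(f)\le e^{-(\sqrt3\,\sigma+1/m)/\ve}\ \text{ for all }0<\ve\le1/n\Big\}
\]
is therefore closed in $\mathcal B$. We claim that its interior is empty.

Suppose not. By density, the interior contains some $f\ne0$ with $\hat f\in C_c^\infty$. Choose $\varphi,\psi$ as in Lemma \ref{lem:born}, and let $\kappa_\ve=\ve^4e^{-\sqrt3\,\sigma/\ve}$. Then $\norm{\kappa_\ve h}_{\mathcal A_\sigma}\les\ve$. So there is $\tau_1\in(0,1)$ such that, for small $\ve$ and all $\tau\in[\tau_1,1]$, both $\tau f$ and $\tau f+\kappa_\ve h$ lie in $\mathcal C_{m,n}$.

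Put $G_\ve(\tau)=\p_\kappa\mathcal G_\ve(\tau,0)$. By \eqref{Gd}, Lemma \ref{lem:hol} and Taylor's formula in $\kappa$, there is $c>0$ with
\[
|G_\ve(\tau)|\les\kappa_\ve^{-1}e^{-(\sqrt3\,\sigma+1/m)/\ve}+\kappa_\ve\les e^{-c/\ve}\qquad(\tau_1\le\tau\le1).
\]
The functions $G_\ve$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $[0,1]$. In that neighborhood slit along $[\tau_1,1]$, the harmonic measure of the slit is bounded below near $\tau=0$. The two-constants theorem \cite[\S4.3]{Ran} gives $|G_\ve|\les e^{-c'/\ve}$ on a fixed disc about $0$, for some $c'>0$. Cauchy's estimate then gives $|G_\ve^{(4)}(0)|\les e^{-c'/\ve}$. But $|G_\ve^{(4)}(0)|\gtrsim\ve^3$ by Lemma \ref{lem:born}. This contradiction proves the claim.

By Baire's theorem, $\mathcal B\setminus\bigcup_{m,n}\mathcal C_{m,n}$ is a dense $G_\delta$ subset of $\mathcal B$. For $f$ in this set, \eqref{dE}, \eqref{upper} and \eqref{radius} give
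\[
-\sqrt3\,\sigma\le\limsup_{\ve\to0}\ve\log\dd_\ve(f)\le\limsup_{\ve\to0}\ve\log\inf_K\mathcal E_K(f)\le-\sqrt3\,\sigma_*(v[f])\le-\sqrt3\,\sigma .
\]
All these inequalities are therefore equalities, which proves (2) and (3). \qed

\begin{thebibliography}{99}

\bibitem{BCP} D. Bambusi, A. Carati and A. Ponno, The nonlinear Schr\"odinger equation as a resonant normal form, \emph{Discrete Contin. Dyn. Syst. Ser. B} 2 (2002), 109--128.

\bibitem{BLZ} W. Bao, Y. Lu and Z. Zhang, Convergence rates in the nonrelativistic limit of the cubic Klein-Gordon equation, \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{BMZ} E. Braaten, A. Mohapatra and H. Zhang, Classical nonrelativistic effective field theories for a real scalar field, arXiv:1806.01898.

\bibitem{CCMM} F. Castella, Ph. Chartier, F. M\'ehats and A. Murua, Stroboscopic averaging for the nonlinear Schr\"odinger equation, \emph{Found. Comput. Math.} 15 (2015), 519--559.

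\bibitem{CCLM} Ph. Chartier, N. Crouseilles, M. Lemou and F. M\'ehats, Uniformly accurate numerical schemes for highly oscillatory Klein-Gordon and nonlinear Schr\"odinger equations, \emph{Numer. Math.} 129 (2015), 211--250.

\bibitem{CHL} D. Cohen, E. Hairer and C. Lubich, Modulated Fourier expansions of highly oscillatory differential equations, \emph{Found. Comput. Math.} 3 (2003), 327--345.

\bibitem{Dod} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, \emph{Duke Math. J.} 165 (2016), 3435--3516.

\bibitem{FS} E. Faou and K. Schratz, Asymptotic preserving schemes for the Klein-Gordon equation in the non-relativistic limit regime, \emph{Numer. Math.} 126 (2014), 441--469.

\bibitem{GV} J. Ginibre and G. Velo, Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 64 (1985), 363--401.

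\bibitem{LW} Z. Lei and Y. Wu, Non-relativistic limit for the cubic nonlinear Klein-Gordon equations, arXiv:2309.10235.

\bibitem{LLY} M. Li, Y. Li and M. Yang, The nonrelativistic limit of the 3D cubic Klein-Gordon equation via the Schr\"odinger-wave approximation, arXiv:2612.41776.

\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa, Nonrelativistic limit in the energy space for nonlinear Klein-Gordon equations, \emph{Math. Ann.} 322 (2002), 603--621.

\bibitem{MN} N. Masmoudi and K. Nakanishi, From nonlinear Klein-Gordon equation to a system of coupled nonlinear Schr\"odinger equations, \emph{Math. Ann.} 324 (2002), 359--389.

\bibitem{MS} K. Matthies and A. Scheel, Exponential averaging for Hamiltonian evolution equations, \emph{Trans. Amer. Math. Soc.} 355 (2003), 747--773.

\bibitem{Nak} K. Nakanishi, Nonrelativistic limit of scattering theory for nonlinear Klein-Gordon equations, \emph{J. Differential Equations} 180 (2002), 453--470.

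\bibitem{NGK} M. H. Namjoo, A. H. Guth and D. I. Kaiser, Relativistic corrections to nonrelativistic effective field theories, arXiv:1712.00445.

\bibitem{Nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.

\bibitem{Pas} S. Pasquali, Dynamics of the nonlinear Klein-Gordon equation in the nonrelativistic limit, I, arXiv:1703.01609.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{SZ} K. Schratz and X. Zhao, On comparison of asymptotic expansion techniques for nonlinear Klein-Gordon equation in the nonrelativistic limit regime, \emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020), 2841--2865.

\bibitem{SWZ} J. Shen, Y. Wang and H. Zheng, High-order asymptotic expansion for the nonlinear Klein-Gordon equation in the non-relativistic limit regime, arXiv preprint, November 2024.

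\bibitem{WZG} B. Wang, L. Zhao and B. Guo, Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear evolution equations, \emph{J. Funct. Anal.} 233 (2006), 1--39.

\end{thebibliography}

\end{document}
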